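\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Six-Atom Theorem for Subnormal Aluthge Transforms]{A Short Proof of the Six-Atom Theorem \\ for Subnormal Aluthge Transforms \\ of Weighted Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the Berger measure of a subnormal weighted shift has at most six atoms, then the Aluthge transform of the shift is subnormal exactly when the measure has a positive convolution square root. Curto, El Azhar, Omari and Zerouali derived this from a theorem on signed measures: if $\nu*\nu$ and $\nu*t\nu$ are positive and $\nu*\nu$ has at most six atoms, then $\nu$ has constant sign. We give a short proof of both results. A bound on the gaps in the support of a convolution square replaces the case analysis, and unique factorization of Laurent polynomials replaces the theory of entire functions and Ritt's theorem.
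\end{abstract}

\subjclass[2020]{Primary 47B37, 44A60. Secondary 47B20.}
\keywords{Subnormal weighted shift, Aluthge transform, square root problem, finitely atomic measure, lacunary polynomial.}
\maketitle

\section{Introduction}

A bounded operator $T$ on a Hilbert space is \emph{subnormal} if it has a normal extension to a possibly larger Hilbert space. If $T=V|T|$ is its polar decomposition, the operator $\widetilde T:=|T|^{1/2}V|T|^{1/2}$ is called the \emph{Aluthge transform} of $T$ \cite{Al}.

A bounded sequence $\alpha=(\alpha_n)_{n\ge0}$ of positive numbers defines the weighted shift $W_\alpha e_n:=\alpha_ne_{n+1}$ on $\ell^2(\Z_+)$. Its Aluthge transform is the shift with weights $\sqrt{\alpha_n\alpha_{n+1}}$, and we write $W_{\sqrt\alpha}$ for the shift with weights $\sqrt{\alpha_n}$. Put $\gamma_0:=1$ and $\gamma_n:=\alpha_0^2\cdots\alpha_{n-1}^2$. By the Berger--Gellar--Wallen Theorem \cite[III.8.16]{Con}, $W_\alpha$ is subnormal if and only if
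\[
\gamma_n=\int t^n\,d\mu(t)\qquad(n\ge0)
\]
for a compactly supported probability measure $\mu$ on $[0,\infty)$, its \emph{Berger measure}. The recursively generated subnormal shifts are those for which $\mu$ is finitely atomic.

The Subnormality Problem {\bf (SP)} asks which subnormal shifts have a subnormal Aluthge transform. The Square Root Problem {\bf (SRP)} asks which measures $\mu$ have a positive square root under multiplicative convolution; for a Berger measure, this amounts to the subnormality of $W_{\sqrt\alpha}$. Following a question of Exner \cite[Question 4.1]{Ex}, it was conjectured that the two problems have the same answer in the finitely atomic case.

\medskip
\noindent{\bf Conjecture A} (\cite[Conjecture 4.6]{CKY}). Suppose that $W_\alpha$ has a finitely atomic Berger measure. Then $\widetilde{W_\alpha}$ is subnormal if and only if $W_{\sqrt\alpha}$ is subnormal.
\medskip

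Let $p$ be the number of atoms. The conjecture was verified for $p\le4$ in \cite{LLY,LY}, for $p=5$ in \cite{CKY}, and for $p=6$ in \cite{EHIZ}. Curto, El Azhar, Omari and Zerouali \cite{CEOZ} then disproved it for $p=7,8,9$ and gave a shorter proof for $p\le6$, in two stages. They first obtain a signed square root $\nu$ of $\mu$ from the zeros of the Mellin transform, the Weierstrass factorization theorem and a theorem of Ritt. Their main result \cite[Theorem 4.5]{CEOZ} then shows that $\nu$ has constant sign. It rests on a nested analysis of the possible coincidences among products of atoms of $\nu$ \cite[Lemma 4.4]{CEOZ}, followed by a discussion of each value of $p$.

In this note we keep that plan and shorten both stages. The signed root comes directly from unique factorization. For the main theorem, we show that a change of sign in $\nu$ forces three atoms at each end of the support of $\nu*\nu$, and a seventh between the two groups. The key point is that consecutive atoms of a convolution square cannot be far apart, which is seen by differentiating once.

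Several ingredients are borrowed. The use of signed roots, the inequality in Lemma \ref{ends} and the example in Section 5 come from \cite{CEOZ}, and our factorization argument is an algebraic counterpart of the parity argument in \cite[Proposition 3.2]{CEOZ}. Uniquely represented products are used systematically in \cite{EHIZ}. Factoring exponential sums as polynomials in several variables goes back to Ritt \cite{Ri}. Differentiation is a standard device in the study of powers of lacunary polynomials (see, e.g., \cite{SZ}), and the identity in Lemma \ref{gap} also underlies the classical recurrence for powers of a power series \cite[\S4.7]{Kn}. The proofs below rely on none of these works.

Section 2 fixes notation and translates {\bf (SP)} and {\bf (SRP)} into statements about measures. Section 3 constructs the signed root. Section 4 contains the main theorem, whose proof is independent of Section 3, and deduces Conjecture A for $p\le6$. Section 5 checks that six cannot be replaced by seven.

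\section{Square Roots of Measures}

For finite measures $\rho,\sigma$ on $[0,\infty)$, the convolution $\rho*\sigma$ is the image of $\rho\times\sigma$ under $(x,y)\mapsto xy$. We write $t\rho$ for the measure $t\,d\rho(t)$. Thus $\delta_x*\delta_y=\delta_{xy}$, $t\delta_x=x\delta_x$, and $t(\rho*\sigma)=t\rho*t\sigma$. A \emph{charge} is a real signed measure, and an \emph{atom} is a point of nonzero mass.

If $\eta\ge0$ and $x\in\supp\eta$, then $x^2\in\supp(\eta*\eta)$. Hence a positive square root of a measure with finite (resp.\ compact) support again has finite (resp.\ compact) support. The following translation is well known; see \cite{CKY}.

\begin{prop}\label{dict}
Let $W_\alpha$ be subnormal, with Berger measure $\mu$. Then $W_{\sqrt\alpha}$ is subnormal if and only if $\mu$ has a positive square root, and $\widetilde{W_\alpha}$ is subnormal if and only if $\mu*t\mu$ has a positive square root.
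\end{prop}

\begin{proof}
Moments multiply under $*$, and they determine a compactly supported measure. So a compactly supported $\eta\ge0$ on $[0,\infty)$ is a square root of $\mu$ (resp.\ $\mu*t\mu$) exactly when its moments are $\sqrt{\gamma_n}$ (resp.\ $\sqrt{\gamma_n\gamma_{n+1}}$). The sequences attached to $W_{\sqrt\alpha}$ and $\widetilde{W_\alpha}$ are $\sqrt{\gamma_n}$ and $\sqrt{\gamma_n\gamma_{n+1}/\gamma_1}$. Now apply the Berger--Gellar--Wallen Theorem.
\end{proof}

Let $\A$ be the convolution algebra of finitely atomic charges on $(0,\infty)$. The smallest atoms of two nonzero elements multiply to give an atom of their convolution. Therefore $\A$ is an integral domain, and square roots in $\A$ are unique up to sign. We always write a nonzero $\nu\in\A$ as
\begin{equation}\label{nu}
\nu=\sum_{i=1}^q b_i\delta_{\lambda_i},\qquad 0<\lambda_1<\dots<\lambda_q,\qquad b_i\in\R\setminus\{0\}.
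\end{equation}
Summing over ordered pairs $(i,j)$, we have
\begin{equation}\label{masses}
\begin{aligned}
(\nu*\nu)(\{s\})&=\sum_{\lambda_i\lambda_j=s}b_ib_j,\\
(\nu*t\nu)(\{s\})&=\sum_{\lambda_i\lambda_j=s}\frac{\lambda_i+\lambda_j}{2}\,b_ib_j.
\end{aligned}
\end{equation}
The \emph{Mellin transform} of $\nu$ is $\mathcal M_\nu(z):=\sum_i b_i\lambda_i^z$. We need it only for real $z$. Clearly $\mathcal M_{\nu*\nu}=\mathcal M_\nu^2$.

\section{Signed Square Roots and the Aluthge Transform}

Here is the form of \cite[Theorem 3.4]{CEOZ} that links {\bf (SP)} to the main theorem.

\begin{prop}\label{root}
Let $\mu,\eta\in\A$ be nonzero positive measures with $\mu*t\mu=\eta*\eta$. Then there is $\nu\in\A$ such that $\nu*\nu=\mu$ and $\nu*t\nu=\eta$.
\end{prop}

\begin{proof}
The atoms of $\mu$ and $\eta$ generate a multiplicative group $\Gamma$. It is finitely generated and torsion-free, so $\Gamma\cong\Z^d$ for some $d\ge0$. The elements of $\A$ supported in $\Gamma$ therefore form a ring isomorphic to $\R[X_1^{\pm1},\dots,X_d^{\pm1}]$. This is a unique factorization domain whose units are the $c\delta_x$ with $c\ne0$ and $x\in\Gamma$. Multiplication by $t$ is an automorphism of it.

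In this ring write $\mu=\sigma*\rho*\rho$ with $\sigma$ square-free. Each prime occurs at most once in $\sigma$ and at most once in $t\sigma$. It occurs an even number of times in $\sigma*t\sigma$, because $\mu*t\mu$ is a square. Thus $\sigma$ and $t\sigma$ have the same prime factors, and $t\sigma=c\delta_x*\sigma$ for some unit $c\delta_x$. Comparing smallest atoms gives $x=1$. Then $t\sigma=c\sigma$, which means that $\sigma=a\delta_c$ for some real $a$. Taking total masses in $\mu=a\delta_c*\rho*\rho$ shows that $a>0$.

So $\nu:=\sqrt a\,\delta_{\sqrt c}*\rho$ is a square root of $\mu$. It follows that $\nu*t\nu$ is a square root of $\eta*\eta$, and hence equals $\pm\eta$. The sign is $+$, since $\nu*t\nu$ has mass $\lambda_1b_1^2>0$ at $\lambda_1^2$.
\end{proof}

\section{The Main Theorem and Its Application to {\bf (SRP)}}

Throughout this section $\nu$ is as in \eqref{nu}, and $\mu:=\nu*\nu$. The first lemma concerns the ends of the support of $\mu$; compare \cite[Lemma 4.3]{CEOZ}.

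\begin{lem}\label{ends}
If $q\ge3$ and $\nu*t\nu\ge0$, then $\lambda_1\lambda_3$ and $\lambda_{q-2}\lambda_q$ are atoms of $\mu$.
\end{lem}

\begin{proof}
The only other product $\lambda_i\lambda_j$ that can equal $s:=\lambda_1\lambda_3$ is $\lambda_2^2$. If $\lambda_2^2\ne s$, then $\mu(\{s\})=2b_1b_3\ne0$. If $\lambda_2^2=s$, then $\lambda_2<(\lambda_1+\lambda_3)/2$, and \eqref{masses} gives
\[
0\le(\nu*t\nu)(\{s\})=(\lambda_1+\lambda_3)b_1b_3+\lambda_2b_2^2<\frac{\lambda_1+\lambda_3}{2}\,\mu(\{s\}).
\]
The same argument applies with the indices $q,q-1,q-2$ in place of $1,2,3$.
\end{proof}

The second lemma bounds the gaps in the support. It needs no positivity.

\begin{lem}\label{gap}
If $s\ne\lambda_q^2$ is an atom of $\mu$, then $\mu$ has an atom in the interval $(s,\,s\lambda_q/\lambda_1]$.
\end{lem}

\begin{proof}
Since $\mathcal M_\mu=\mathcal M_\nu^2$, we have $2\mathcal M_\mu\mathcal M_\nu'-\mathcal M_\mu'\mathcal M_\nu=0$. The functions $z\mapsto w^z$, $w>0$, are linearly independent, so the coefficient of $(s\lambda_q)^z$ in this expression vanishes:
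\[
\sum_{x\lambda_j=s\lambda_q}\mu(\{x\})\,b_j\,\ln\frac{\lambda_j^2}{x}=0,
\]
where $x$ runs over the atoms of $\mu$ and $1\le j\le q$. The term with $j=q$ has $x=s$ and is nonzero. Hence there is also a term with $j<q$, and its atom $x=s\lambda_q/\lambda_j$ lies in the stated interval.
\end{proof}

We can now prove the main theorem of \cite{CEOZ}.

\begin{thm}\label{main}
Let $\nu$ be a finitely atomic charge on $(0,\infty)$ such that $\mu=\nu*\nu$ and $\nu*t\nu$ are positive. If $\mu$ has at most six atoms, then the coefficients of $\nu$ have constant sign. In particular, $\mu$ has a positive square root.
\end{thm}

\begin{proof}
Suppose that $\nu$ has coefficients of both signs. We exhibit seven atoms of $\mu$. Replacing $\nu$ by $-\nu$ if necessary, assume that $b_1>0$.

The function $\mathcal M_\nu$ has no real zero, since $\mathcal M_\nu^2=\mathcal M_\mu>0$ on $\R$. It has the sign of $b_1$ near $-\infty$ and the sign of $b_q$ near $+\infty$, so $b_q>0$. By \eqref{masses}, the masses of $\mu$ at $\lambda_1^2$, $\lambda_1\lambda_2$, $\lambda_{q-1}\lambda_q$, $\lambda_q^2$ are $b_1^2$, $2b_1b_2$, $2b_{q-1}b_q$, $b_q^2$. As $\mu\ge0$, we obtain
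\begin{equation}\label{signs}
b_1,\ b_2,\ b_{q-1},\ b_q>0.
\end{equation}
Some coefficient is negative, so $q\ge5$. Together with Lemma \ref{ends}, this gives six atoms of $\mu$:
\[
\lambda_1^2<\lambda_1\lambda_2<\lambda_1\lambda_3\;<\;\lambda_{q-2}\lambda_q<\lambda_{q-1}\lambda_q<\lambda_q^2 .
\]
A seventh lies strictly between $\lambda_1\lambda_3$ and $\lambda_{q-2}\lambda_q$. For $q\ge6$, Lemma \ref{gap} provides an atom in $(\lambda_1\lambda_3,\lambda_3\lambda_q]$, and $\lambda_3<\lambda_{q-2}$. For $q=5$, take $\lambda_3^2$: its mass is $b_3^2$ plus a possibly empty sum of products $b_ib_j$ with $i,j\ne3$, and these are positive by \eqref{signs}.
\end{proof}

Conjecture A for $p\le6$ follows at once. An atom at the origin need not be counted.

\begin{cor}\label{equiv}
Let $W_\alpha$ be subnormal, and suppose that the support of its Berger measure $\mu$ contains at most six nonzero points. The following are equivalent:
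\begin{itemize}
\item[(i)] $W_{\sqrt\alpha}$ is subnormal;
\item[(ii)] $\mu$ has a positive square root;
\item[(iii)] $\mu*t\mu$ has a positive square root;
\item[(iv)] $\widetilde{W_\alpha}$ is subnormal.
\end{itemize}
\end{cor}

\begin{proof}
Proposition \ref{dict} gives (i)$\Leftrightarrow$(ii) and (iii)$\Leftrightarrow$(iv). If $\xi$ is a positive square root of $\mu$, then $\xi*t\xi$ is a positive square root of $\mu*t\mu$, so (ii)$\Rightarrow$(iii).

Conversely, let $\mu*t\mu=\eta*\eta$ with $\eta\ge0$. Then $\eta$ is finitely atomic. Let $\mu_0,\eta_0\in\A$ be the restrictions of $\mu,\eta$ to $(0,\infty)$. Restriction commutes with $*$ and with multiplication by $t$, so $\mu_0*t\mu_0=\eta_0*\eta_0$. Also $\mu_0\ne0$, because $\gamma_1>0$, and hence $\eta_0\ne0$. By Proposition \ref{root} and Theorem \ref{main}, $\mu_0=\nu*\nu$ for some $\nu\ge0$. The total mass $m$ of $\nu$ satisfies $m^2=\mu((0,\infty))\le1$. Thus $(1-m)\delta_0+\nu$ is positive, and its square is $(1-m^2)\delta_0+\mu_0=\mu$.
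\end{proof}

\begin{rem}
For positive $\nu$ there is no cancellation in \eqref{masses}, so $\nu*\nu$ has at least $2q-1$ atoms. Therefore $q\le3$ in Theorem \ref{main}, and for $\nu\ne0$ the number of atoms of $\mu$ is $1$, $3$, $5$ or $6$. This recovers the fact that $\widetilde{W_\alpha}$ is never subnormal when the Berger measure has exactly two or four nonzero atoms.
\end{rem}

\section{The Bound Six Is Sharp}

For completeness we verify the counterexample to Conjecture A. Up to a dilation, the charge below is the one in \cite[Example 5.2]{CEOZ}.

\begin{ex}
Let $\nu:=\delta_1+2\delta_2-\delta_4+2\delta_8+\delta_{16}$. By \eqref{masses}, the masses are as follows.
\[
\begin{array}{c|ccccccccc}
s&1&2&4&8&16&32&64&128&256\\ \hline
(\nu*\nu)(\{s\})&1&4&2&0&11&0&2&4&1\\
(\nu*t\nu)(\{s\})&1&6&3&6&61&12&12&48&16
\end{array}
\]
So $\mu:=\frac1{25}\,\nu*\nu$ is a probability measure with seven atoms, and $\mu*t\mu$ has the positive square root $\frac1{25}\,\nu*t\nu$. A positive square root of $\mu$ would belong to $\A$, and would thus equal $\pm\frac15\nu$, which is impossible. By Proposition \ref{dict}, the shift $W_\alpha$ with Berger measure $\mu$ has a subnormal Aluthge transform, while $W_{\sqrt\alpha}$ is not subnormal.

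The two zero entries in the table are $4(b_1-1)$ and $4(b_5-1)$, and the other entries are strictly positive. Slightly increasing $b_1$, or both $b_1$ and $b_5$, and renormalizing gives counterexamples with eight and nine atoms.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Al} A. Aluthge, \emph{On $p$-hyponormal operators for $0<p<1$}, Integral Equations Operator Theory \textbf{13} (1990), 307--315.

\bibitem{Con} J.B. Conway, \emph{Subnormal Operators}, Research Notes in Mathematics 51, Pitman, Boston, 1981.

\bibitem{CEOZ} R.E. Curto, H. El Azhar, Y. Omari and E.H. Zerouali, \emph{The square root problem and subnormal Aluthge transforms of recursively generated weighted shifts}, Integral Equations Operator Theory \textbf{96} (2024), Paper No.~33. Statement numbers refer to arXiv:2310.13887.

\bibitem{CKY} R.E. Curto, J. Kim and J. Yoon, \emph{The Aluthge transform of unilateral weighted shifts and the Square Root Problem for finitely atomic measures}, Math. Nachr. \textbf{292} (2019), 2352--2368.

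\bibitem{EHIZ} H. El Azhar, A. Hanine, K. Idrissi and E.H. Zerouali, \emph{Square root problem and subnormal Aluthge transforms}, arXiv:2105.10612.

\bibitem{Ex} G.R. Exner, \emph{Aluthge transforms and $n$-contractivity of weighted shifts}, J. Operator Theory \textbf{61} (2009), 419--438.

\bibitem{Kn} D.E. Knuth, \emph{The Art of Computer Programming, Vol.~2: Seminumerical Algorithms}, 3rd ed., Addison-Wesley, 1997.

\bibitem{LLY} S.H. Lee, W.Y. Lee and J. Yoon, \emph{Subnormality of Aluthge transforms of weighted shifts}, Integral Equations Operator Theory \textbf{72} (2012), 241--251.

\bibitem{LY} S.H. Lee and J. Yoon, \emph{The square root problem and Aluthge transforms of weighted shifts}, Math. Nachr. \textbf{290} (2017), 2925--2933.

\bibitem{Ri} J.F. Ritt, \emph{A factorization theory for functions $\sum_{i=1}^n a_ie^{\alpha_ix}$}, Trans. Amer. Math. Soc. \textbf{29} (1927), 584--596.

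\bibitem{SZ} A. Schinzel and U. Zannier, \emph{On the number of terms of a power of a polynomial}, Rend. Lincei Mat. Appl. \textbf{20} (2009), 95--98.

\end{thebibliography}

\end{document}
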